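# Scenario Submodular Cover within (1+ε) ln Q + ε ln m, and matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known approximation ratio for Scenario Submodular Cover with goal value $Q$ and $m$ scenarios is $O(\log Q+\log m)$. For every fixed $\varepsilon>0$ we give a deterministic polynomial-time algorithm with ratio $(1+\varepsilon)\ln Q+\varepsilon\ln m+O(1/\varepsilon)$. In quasi-polynomial time we obtain $O(\log Q+\log m/\log\log m)$. The coefficient of $\ln Q$ cannot be made less than 1 unless P = NP. The term $\varepsilon\ln m$ cannot be made $o(\log m)$ in polynomial time if learning sparse parities with noise is hard. We also determine the approximation threshold of Optimal Decision Tree, improving $8(1+\ln m)$ to $(1+\varepsilon)\ln m$, and show that Uniform Decision Tree is NP-hard to approximate within every constant.

## 1. Problem and results

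There are $n$ items with costs $c_e>0$, and a finite set $\Gamma$ of outcomes. A *state* $b$ is a set of pairs (item, outcome) with at most one pair per item. A *realization* is a state containing every item. We write $b+(e,\gamma)$ for $b\cup\{(e,\gamma)\}$.

We have a value oracle for a nonnegative integer function $g$ on states. It is monotone and equals $Q\ge1$ on every realization. It is also submodular: $g(b+(e,\gamma))-g(b)$ does not increase as $b$ grows.

The input lists a set $S$ of $m$ distinct realizations, called *scenarios*, with positive probabilities. A scenario $s$ is drawn. A strategy adaptively queries items, paying $c_e$ to see $s_e$, until its state has $g(b)=Q$. **Scenario Submodular Cover** asks for a strategy of minimum expected cost, denoted OPT. At states inconsistent with every scenario we may query the remaining items in any order, so we ignore such states when describing algorithms.

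In **Optimal Decision Tree** (ODT), the goal is to identify $s$. **Uniform Decision Tree** is ODT with equal probabilities and unit costs.

### Previous results

**Scenario Submodular Cover.** Grammel, Hellerstein, Kletenik and Lin [1] introduced the problem. They proved the ratios $O(\log Qm)$ and $O(\log QW)$, where $W$ is the total integer weight of the scenarios. Navidi, Kambadur and Nagarajan [2] gave a simpler algorithm for a more general problem; their proof gives $300(1+\ln Q+\log_2m)$. The analysis of Al-Thani, Cui and Nagarajan [3], applied to the construction in [1], gives $4(1+\ln QW)$.

For independent items, $1+\ln Q$ is achievable [4]. The case $m=1$ contains Set Cover, so $(1-\varepsilon)\ln Q$ is NP-hard [5].

**ODT.** Gupta, Nagarajan and Ravi [6] proved the ratio $O(\log m)$. The best ratio I know is $8(1+\ln m)$, due to Zhuo and Nagarajan [7]; see also [8]. The ratio $(1-\varepsilon)\ln m$ is NP-hard, by a reduction from Set Cover [9, 5].

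With equal probabilities and arbitrary costs, the known ratios are $1+\ln m$ for binary outcomes [10] and $4(1+\ln m)$ in general [3]. For Uniform Decision Tree, Li, Liang and Mussmann [11] proved the ratio $O(\log m/\log \mathrm{OPT})$ and gave a constant ratio in subexponential time. The best known hardness factor for that problem is $4-\varepsilon$ [9].

### New results

**Theorem 1.** Let $K\ge2$ be an integer and put $h=1+\lfloor\log_Km\rfloor$. Scenario Submodular Cover has a deterministic algorithm with running time $(nK)^{O(K)}\cdot\mathrm{poly}(\text{input size})$ and approximation ratio
$$\left(\sqrt{\ln Q}+\sqrt{12h}\right)^2 .$$
For $K=2$, a plain greedy algorithm has ratio $\ln Q+9h\le\ln Q+9\log_2m+9$.

**Corollary 2.** For fixed $\varepsilon,\delta\in(0,1]$, the following are achievable.

| Running time | Approximation ratio |
|---|---|
| polynomial | $(1+\varepsilon)\ln Q+\varepsilon\ln m+24/\varepsilon$ |
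| quasi-polynomial | $O(\log Q+\log m/\log\log m)$ |
| $(nm)^{O(m^\delta)}\cdot\mathrm{poly}$ | $O(\log Q+1/\delta)$ |

*Proof.* Use $(\sqrt x+\sqrt y)^2\le(1+\varepsilon)x+(1+1/\varepsilon)y$. Take $K=\lceil e^{24/\varepsilon^2}\rceil$, $K=2+\lfloor\log_2 m\rfloor$ and $K=1+\lceil m^\delta\rceil$, respectively. ∎

**Theorem 3.** For every fixed $\varepsilon>0$, ODT with $m\ge3$ scenarios and arbitrary costs, probabilities and outcomes has a polynomial-time $(1+\varepsilon)\ln m$-approximation. With equal probabilities and arbitrary costs, it has a polynomial-time $(\varepsilon\ln m+10)$-approximation.

The next two theorems show that the dependence on $m$ is necessary.

**Theorem 4.** Each of the following is NP-hard to approximate within every constant factor:

- Scenario Submodular Cover with $Q=1$, binary outcomes and equal probabilities;
- Uniform Decision Tree with binary outcomes.

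In particular, no ratio depending only on $Q$ is achievable in polynomial time unless P = NP.

**Theorem 5.** Suppose Scenario Submodular Cover with $Q=1$ has a polynomial-time $o(\log m)$-approximation. Then there is an absolute constant $a_0$ such that, for all fixed $k$ and $\eta\in(0,1/2)$, parities of $k$ out of $N$ variables can be learned from uniform examples with noise rate $\eta$ in randomized time $O_{k,\eta}(N^{a_0})$.

The known algorithms for this learning problem take time $N^{\Omega(k)}$ (see [12]), and it is widely believed that no fixed exponent suffices. Under that assumption and P ≠ NP, both coefficients in the first row of Corollary 2 are best possible: $1+\varepsilon$ cannot become $1-\varepsilon$, and $\varepsilon$ cannot become $o(1)$. Theorems 1 and 3 are unconditional. The exponent of their running time grows quickly with $1/\varepsilon$.

### Approach and credit

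The algorithm works in phases. Each phase divides either the number of consistent scenarios by $K$ or the missing utility by a parameter $R$. Only a few queries in a phase can have two outcomes that both retain many scenarios. We choose those queries by exhaustive search and all others greedily. We show that a phase costs at most $\ln R+11$ times the conditional expected cost of an optimal strategy.

Our greedy score is a variant of the one in [2]. Following one path of default outcomes through the optimal tree is an idea from [13, 1, 2]. Separating balanced from unbalanced queries, and bounded exhaustive search, appear in [11] for unit-cost decision trees. The maximal inequality in Lemma 8 is Doob's.

## 2. The algorithm

Let $H(b)$ be the set of scenarios consistent with $b$, and let $r(b)=Q-g(b)$. Conditioning on $b$ means conditioning on $s\in H(b)$. All ties are broken by a fixed rule.

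The parameters are $K$ and $R\in\{2,3,\dots\}\cup\{\infty\}$. A phase starts at a state $b_0$ with $r(b_0)>0$. A state $b\supseteq b_0$ is **open** if
$$|H(b)|>|H(b_0)|/K\qquad\text{and}\qquad r(b)>r(b_0)/R .$$
The phase ends at the first state that is not open. If $r$ is still positive there, a new phase starts.

Let $b$ be open and let $e$ be an unqueried item. An outcome $\gamma$ of $e$ is **large** if $|H(b+(e,\gamma))|>|H(b_0)|/K$. The item is **branching** if it has at least two large outcomes, and **ordinary** otherwise.

The **default** outcome $d_e$ of an ordinary item is the one shared by the greatest number of scenarios in $H(b)$. No other outcome is large. Hence *a non-default outcome of an ordinary item ends the phase*. For ordinary $e$, define
$$u_e=\frac{r(b)-r(b+(e,d_e))}{r(b)}\in[0,1],\qquad q_e=\Pr[s_e\ne d_e\mid b].$$
The **price** of $e$ is $c_e/(u_e+4q_e)$, which may be infinite. The **greedy item** is the ordinary item of least price, if there is an ordinary item.

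An item is **allowed** at $b$ if it is branching or is the greedy item. Since $r(b)>0$, some item is unqueried, so some item is allowed.

**Algorithm.** In each phase, follow a strategy of minimum expected cost among those that query only allowed items until the phase ends. It is computed by the recursion
$$F(b)=\begin{cases}0&\text{if $b$ is not open},\\[2pt] \min_{e\text{ allowed}}\big(c_e+\mathbb E[F(b+(e,s_e))\mid b]\big)&\text{if $b$ is open}.\end{cases}$$

**Lemma 6.** The whole decision tree is computed in time $(nK)^{O(K)}\cdot\mathrm{poly}(\text{input size})$.

*Proof.* Consider a sequence of allowed queries and outcomes leading from $b_0$ to an open state. Each branching query eliminates all scenarios of some large outcome, hence more than $|H(b_0)|/K$ scenarios. So the sequence has fewer than $K$ branching queries. Each of them received one of its fewer than $K$ large outcomes. Every other query was the greedy item and received its default outcome.

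The sequence is therefore determined by its length and by the positions, items and outcomes of its branching queries. There are at most $(n+1)(1+n^2K)^K$ such sequences, and the recursion does polynomial work for each. The final tree has at most $nm$ internal nodes consistent with $S$, so at most $nm$ phases must be computed. ∎

## 3. Proof of Theorem 1

Fix an optimal decision tree $\tau^*$ for the whole instance. Let $O(s)$ be the set of items it queries on $s$, and let $C=C(s)=\sum_{e\in O(s)}c_e$. Thus $\mathbb E[C]=\mathrm{OPT}$.

Call a branching item $e$ **popular** at $b$ if $\Pr[e\in O(s)\mid b]\ge1/2$. The first lemma says that if no branching item is popular, then the greedy item is cheap.

**Lemma 7.** Let $b$ be open and suppose no branching item is popular at $b$. Then the greedy item exists, and its price $\lambda$ satisfies
$$\lambda\le\mathbb E[C\mid b]\qquad\text{and}\qquad\Pr[C\ge\lambda\mid b]\ge\tfrac12 .$$

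*Proof.* For a node $v$ of $\tau^*$, let $\pi(v)=\Pr[\tau^*\text{ visits }v\mid b]$. If $v$ is internal and $\pi(v)\ge1/2$, then its item is not branching at $b$. So the item is either already queried in $b$ or ordinary. Define the *designated child* of $v$ to be the child for the recorded outcome or the default outcome, respectively.

Start at the root. Keep moving to the designated child as long as there is one and it has $\pi\ge1/2$. Let $v$ be the last node reached, and put $\pi=\pi(v)\ge1/2$. Let $P$ be the set of ordinary items at the nodes of this path, including $v$. We claim that
$$\sum_{e\in P}(u_e+4q_e)\ge\frac1\pi. \tag{1}$$

*Case 1: $v$ is internal.* Given $b$, its designated child is missed with probability greater than $1/2$. A scenario in $H(b)$ misses that child only if $s_e\neq d_e$ for some $e\in P$. So $\sum_{e\in P}4q_e>2\ge1/\pi$.

*Case 2: $v$ is a leaf.* The same union bound gives $\sum_{e\in P}q_e\ge1-\pi$. The state $b\cup\{(e,d_e):e\in P\}$ contains all the observations leading to $v$, so its utility is $Q$. Submodularity then gives $\sum_{e\in P}u_e\ge1$. The left side of (1) is therefore at least $5-4\pi$. This is at least $1/\pi$, because $\pi(5-4\pi)-1=(1-\pi)(4\pi-1)\ge0$.

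By (1), $P$ is nonempty and contains an item of price at most $\pi\,c(P)$, where $c(P)=\sum_{e\in P}c_e$. So $\lambda\le\pi\,c(P)$. Every scenario that visits $v$ has $C\ge c(P)$, and this event has conditional probability $\pi\ge1/2$. Both conclusions follow. ∎

Define the **guided strategy** for a phase as follows: query a popular branching item if there is one, and otherwise query the greedy item. This strategy depends on $\tau^*$, but it queries only allowed items. So the algorithm's expected cost in the phase is at most the guided strategy's.

Let $Y$ be the sum of the values $u_e$ over the greedy steps of the guided strategy in the phase.

**Lemma 8.** Conditional on $b_0$, the guided strategy has expected cost at most $2\,\mathbb E[C]$ on branching steps, and at most $\mathbb E[C\,(Y+8)]$ on greedy steps.

*Proof.* All probabilities and expectations are conditional on $b_0$. Let $b_t$ be the state after $t$ queries, and let $e_t$ be the item queried there. The strategy is deterministic, so the event that it reaches a given state $b$ of its tree is exactly $s\in H(b)$.

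*Branching steps.* At such a step, $c_{e_t}\le2\,\mathbb E[c_{e_t}\mathbf 1\{e_t\in O(s)\}\mid b_t]$. No item is queried twice. Summing over these steps and taking expectations gives at most $2\,\mathbb E[C]$.

*Greedy steps.* At such a step, write $\lambda_t,u_t,q_t$ for the price of $e_t$ and its two parameters. They are determined by $b_t$, and
$$c_{e_t}=\lambda_tu_t+4\lambda_tq_t. \tag{2}$$
Below, sums and maxima range over greedy steps, and an empty maximum is $0$. The first conclusion of Lemma 7 gives $\lambda_tu_t\le\mathbb E[Cu_t\mid b_t]$. Hence
$$\mathbb E\sum_t\lambda_tu_t\le\mathbb E[CY]. \tag{3}$$
At most one greedy step has a non-default outcome, since such an outcome ends the phase. Therefore
$$\mathbb E\sum_t\lambda_tq_t=\mathbb E\sum_t\lambda_t\mathbf 1\{s_{e_t}\ne d_{e_t}\}\le\mathbb E\max_t\lambda_t. \tag{4}$$

Fix $x\ge0$, and consider the states at which a greedy price exceeds $x$ for the first time. They define disjoint events whose union is $\{\max_t\lambda_t>x\}$. By the second conclusion of Lemma 7, $C>x$ has probability at least $1/2$ conditional on each of them. So $\Pr[\max_t\lambda_t>x]\le2\Pr[C>x]$. Integrating over $x$ gives
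$$\mathbb E\max_t\lambda_t\le2\,\mathbb E[C]. \tag{5}$$
Combining (2)–(5) proves the lemma. ∎

We next bound $Y$. Let $b^-$ be the last open state of the guided strategy in the phase. The step taken at $b^-$ contributes at most $1$ to $Y$. Every earlier greedy step receives its default outcome, so
$$u_t=1-\frac{r(b_{t+1})}{r(b_t)}\le\ln\frac{r(b_t)}{r(b_{t+1})}.$$
Since $r$ never increases, on every scenario we have
$$Y\le1+\ln\frac{r(b_0)}{r(b^-)}\le1+\ln R. \tag{6}$$

**The general bound.** Let $R$ be finite. By Lemma 8 and (6), a phase of the algorithm starting at $b_0$ has conditional expected cost at most $(\ln R+11)\,\mathbb E[C\mid b_0]$. Let $J(s)$ be the number of phases the algorithm runs on $s$. Summing over all starting states of phases, weighted by their probabilities, bounds the algorithm's expected cost by
$$(\ln R+11)\,\mathbb E[C(s)J(s)].$$

Every phase except the last ends with $r\ge1$ and $|H|\ge1$. It also divides $r$ by at least $R$ or $|H|$ by at least $K$. Hence $J(s)\le\ln Q/\ln R+h$ for every $s$, and the approximation ratio is at most
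$$(\ln R+11)\Big(\frac{\ln Q}{\ln R}+h\Big)=\ln Q+\frac{11\ln Q}{\ln R}+h\ln R+11h .$$
Put $\Lambda=\sqrt{11(\ln Q)/h}$, and choose an integer $R\ge2$ with $\Lambda\le\ln R\le\Lambda+1$. The ratio is then at most
$$\ln Q+2\sqrt{11h\ln Q}+12h\le\left(\sqrt{\ln Q}+\sqrt{12h}\right)^2 .$$

**The greedy bound.** Take $K=2$ and $R=\infty$. No item can have two large outcomes. So the algorithm always queries the greedy item, and it coincides with the guided strategy. Each phase except the last at least halves $|H|$, so there are at most $h$ phases.

By the first inequality in (6), the values of $Y$ over all phases sum to at most $h+\ln Q$ on every scenario. Lemma 8 now gives the ratio $\ln Q+9h$. Together with Lemma 6, this proves Theorem 1. ∎

## 4. Proof of Theorem 3

ODT is the case $g(b)=\min\{m-1,\;m-|H(b)|\}$ with $Q=m-1$. This $g$ is a truncated coverage function, so it is monotone and submodular.

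We may assume $\varepsilon\le1$. Corollary 2 with parameter $\varepsilon/3$ gives the ratio $(1+2\varepsilon/3)\ln m+72/\varepsilon$. This is at most $(1+\varepsilon)\ln m$ once $m$ exceeds a constant depending on $\varepsilon$. For smaller $m$, solve the problem exactly by dynamic programming over subsets of $S$.

For equal probabilities, run the algorithm with $R=\infty$ and with every $u_e$ replaced by $0$. The proof of Lemma 7 used $u_e$ only in Case 2. In that case at most one scenario reaches the leaf $v$, while $|H(b)|\ge2$. So $\pi=1/2$, and $\sum_{e\in P}4q_e\ge2=1/\pi$.

Lemmas 7 and 8 therefore still hold, now with $Y=0$. There are at most $h$ phases, so the ratio is $10h$. Take $K=\lceil e^{10/\varepsilon}\rceil$. ∎

## 5. Proof of Theorem 4

We use the following consequence of Trevisan's hardness theorem for Set Cover with bounded set size [14].

> For every integer $A\ge1$ there is an integer $B\ge2$ for which the following problem is NP-hard. Given an integer $k$ and a family $\mathcal F$ of sets of size at most $B$ with union $X$, distinguish:
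> **Yes:** some at most $k$ sets cover $X$.
> **No:** every cover has more than $2Ak$ sets.

Choose a constant $L$ with $(L+1)(1-1/B)^{L-1}\le1/2$. We may assume that $|X|\le Bk$ and $k\ge L^2B+1$, since other instances can be decided in polynomial time. Close $\mathcal F$ under taking subsets. This preserves the optimum and enlarges $\mathcal F$ by a factor of at most $2^B$.

**Construction.** The scenarios are the tuples $x\in X^L$, with equal probabilities. There are three kinds of binary items of unit cost:

- a *set test* for each $E\in\mathcal F$, reporting whether some $x_i$ lies in $E$;
- a *coordinate test* for each $i\le L$ and $a\in X$, reporting whether $x_i=a$;
- a *guess* for each $y\in X^L$, reporting whether $x=y$.

There is also a *fallback* item of cost $Ak+1$, whose outcome is $0$ in every scenario. Let $g=1$ if some guess has outcome $1$ or the fallback has been queried, and $g=0$ otherwise. This function is monotone and submodular, and equals $1$ on every realization. The instance has polynomial size.

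**Yes case.** Some at most $k$ sets of $\mathcal F$ partition $X$. Query their set tests. At most $L$ of them are positive. Query all coordinate tests for the elements of the positive sets. This identifies $x$, and we then guess it. The cost is at most $k+L^2B+1\le2k$.

**No case.** Any $Ak$ sets leave more than $Ak$ elements uncovered, since otherwise singletons would complete them to a cover of size at most $2Ak$. So any $Ak$ sets cover at most $M=|X|-Ak-1$ elements.

Fix a strategy, and call $x$ *cheap* if the strategy pays at most $Ak$ on $x$. The run on a cheap $x$ ends with a successful guess. Say that a set test *inspects* the elements of its set, and a coordinate test inspects its element $a$. A cheap run inspects at most $M$ elements. Number them $1,2,\dots$ in order of first inspection, using a fixed order within each test. Let $\sigma_i$ be the number given to $x_i$, or $\bot$ if $x_i$ is never inspected.

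The vector $\sigma$ lets us replay the run up to its final guess. Indeed, the outcome of each test is determined by $\sigma$ and the numbers of the elements it inspects, and all earlier guesses fail. If $\sigma$ contains no $\bot$, we recover $x$ by replaying until all the numbers $\sigma_i$ have been assigned. Otherwise, we recover $x$ from $\sigma$ and the position of the final guess, which is at most $Ak$.

Since $Ak\le|X|$ and $M+1\le(1-1/B)|X|$, the number of cheap tuples is at most
$$M^L+Ak\cdot L(M+1)^{L-1}\le(L+1)\,|X|\,(M+1)^{L-1}\le\tfrac12|X|^L .$$
Hence $\mathrm{OPT}\ge Ak/2$. The gap between the two cases is at least $A/4$, and $A$ is arbitrary.

**Uniform Decision Tree.** Keep only the set tests and coordinate tests. In the Yes case, identification costs at most $2k$. Any identification strategy followed by one guess solves the instance above. So in the No case, identification has expected cost at least $Ak/2-1$. This gap is also unbounded. ∎

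## 6. Proof of Theorem 5

For a nonempty $I\subseteq[N]$, let $\mathcal D_I$ be the following distribution on $\mathbb F_2^N$. Draw $\nu\sim\mathrm{Bernoulli}(\eta)$, and then draw $z$ uniformly subject to $\sum_{j\in I}z_j=\nu$. A noisy parity example with its label appended has such a distribution, where $I$ consists of the relevant variables and the label.

Replacing coordinate $j$ by a fresh random bit leaves $\mathcal D_I$ unchanged if $j\notin I$, and makes it uniform if $j\in I$. So it suffices, for each fixed $k\ge2$, to distinguish $\mathcal D_I$ with $|I|=k$ from the uniform distribution with error at most $N^{-2}$. Below, $N$ is large and implicit constants may depend on $k$ and $\eta$.

### Construction

Let $\beta=(\sqrt\eta+\sqrt{1-\eta})^2\in(1,2)$. Fix a rational $\rho\in(\beta,2)$ and an integer $\kappa$ such that $(\ell+1)2^{-\ell}\le\kappa\rho^{-\ell}$ for all $\ell\ge0$. Put
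$$T=\Big\lfloor\frac{\log_2N}{80k\kappa}\Big\rfloor,$$
and let $D$ be the least integer with $2T(\rho/2)^D\le1/10$. Then $T=\Theta(\log N)$ and $D=O(\log\log N)$. Choose a uniformly random colouring $\chi:[N]\to[k]$.

To generate one scenario, take $\ell$ fresh samples for each level $\ell\in\{1,\dots,D\}$ and each colour $a\in[k]$. Let $z_j^{\ell,a}\in\mathbb F_2^\ell$ list their $j$-th coordinates. For each $j\in[N]$ and $0\le\ell\le D$ there is a *box* $(j,\ell)$:

- Its *key* is $z_j^{\ell,\chi(j)}$, or the empty string if $\ell=0$.
- Its *content* is $(z_j^{\ell+1,a})_{a\ne\chi(j)}$ if $\ell<D$, and the symbol WIN if $\ell=D$.

For each box $(j,\ell)$ and each $y\in\mathbb F_2^\ell$ there is an item of cost $\rho^{-\ell}$, called an *attempt* on that box. If $y$ is the key, the attempt *opens* the box and its outcome is the content. Otherwise its outcome is $\bot$. Add a fallback item with a constant outcome and cost $T+1$. Let $g=1$ if WIN has been seen or the fallback has been queried, and $g=0$ otherwise.

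Generate $N$ scenarios independently, using the same $\chi$. Give them equal weights and merge duplicates. There are $N(\log N)^{O(1)}$ items and $(\log N)^{O(1)}$ outcomes, so the instance has size $N^{2+o(1)}$.

**Lemma 9.** Suppose the samples come from $\mathcal D_I$ and $\chi$ is injective on $I$. Then $\mathrm{OPT}=O(1)$ with probability at least $0.9$.

*Proof.* Write $I=\{j_1,\dots,j_k\}$ with $\chi(j_a)=a$. Open the boxes $(j_a,\ell)$ level by level. Each box at level $0$ takes one attempt.

After level $\ell-1$, we know $z^{\ell,a}_{j_{a'}}$ for all $a'\ne a$. The sum of these vectors equals the key of $(j_a,\ell)$ plus a noise vector $\nu$ with distribution $p=\mathrm{Bernoulli}(\eta)^{\otimes\ell}$. Try the noise vectors in order of decreasing probability. As in Arıkan's guessing bound [15], the expected number of attempts is at most
$$\sum_\nu p(\nu)\sum_{\nu'}\sqrt{p(\nu')/p(\nu)}=\Big(\sum_\nu\sqrt{p(\nu)}\Big)^2=\beta^\ell .$$
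This fixed strategy has expected cost at most $k\sum_{\ell\ge0}(\beta/\rho)^\ell=O(1)$ on a generated scenario. Apply Markov's inequality to its average cost on the $N$ scenarios. ∎

**Lemma 10.** Suppose the samples are uniform. Then, for every $\chi$, $\mathrm{OPT}\ge T/2$ with probability $1-e^{-\Omega(N)}$.

*Proof.* Let $\mu$ be the distribution of one generated scenario. Under $\mu$, all keys and all contents at levels $\ell<D$ are independent and uniform. Fix any strategy, and truncate it just before its cost would exceed $T$. The truncated strategy never queries the fallback. We first analyse it under $\mu$.

*Opening a box.* Fix a box at level $\ell$, and let $Z$ be the number of attempts on it. Condition on everything except its key. Until it succeeds, the strategy tries a fixed sequence of $i\le2^\ell$ distinct keys. It succeeds with probability $i2^{-\ell}$. The expected number of attempts is at least $\sum_{t=0}^{i-1}(1-t2^{-\ell})\ge i/2$. Removing the conditioning gives
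$$\Pr[\text{the box is opened}]\le2\cdot2^{-\ell}\,\mathbb E[Z]. \tag{7}$$
There are at most $T\rho^D$ attempts in total. So WIN is seen with probability at most $2T(\rho/2)^D\le1/10$.

*Information gained.* Let $w$ be the leaf reached in the truncated tree, and let $\mu(w)$ be its probability. This probability is a product over boxes, so $\log_2(1/\mu(w))$ is a sum over boxes.

An opened box at level $\ell$ contributes at most $\ell+(k-1)(\ell+1)\le k(\ell+1)$. An unopened box has $Z\le2^\ell-1$. It contributes $0$ if $\ell=0$, and otherwise, by convexity, it contributes
$$-\log_2(1-Z2^{-\ell})\le\frac{\ell Z}{2^\ell-1}\le2\ell\,2^{-\ell}Z .$$
Using (7) and the choice of $\kappa$,
$$\mathbb E\log_2\frac1{\mu(w)}\le\sum_{\text{boxes}}4k(\ell+1)2^{-\ell}\,\mathbb E[Z]\le4k\kappa\sum_{\text{boxes}}\rho^{-\ell}\,\mathbb E[Z]\le4k\kappa T\le\frac{\log_2N}{20}.$$
By Markov's inequality, $\mu(w)<N^{-1/2}$ with probability at most $1/10$.

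*Passing to the generated instance.* Let $G$ be the event of reaching a leaf $w$ at which WIN has not been seen and $\mu(w)\ge N^{-1/2}$. We have shown that $\mu(G)\ge0.8$. On $G$, the untruncated strategy pays more than $T$.

The event $G$ is a union of at most $\sqrt N$ leaves, each described by at most $T\rho^D$ pairs (item, outcome). So over all strategies there are only $\exp(\sqrt N(\log N)^{O(1)})$ possible events $G$. By Hoeffding's inequality, each of them contains fewer than half of the $N$ generated scenarios with probability at most $e^{-0.18N}$. A union bound completes the proof. ∎

### The distinguisher

Build the instance, run the assumed approximation algorithm, and evaluate the expected cost of its strategy. Accept if this cost is less than $T/2$.

For uniform samples, Lemma 10 shows that we accept with probability $e^{-\Omega(N)}$. For samples from $\mathcal D_I$, the colouring is injective on $I$ with probability $k!/k^k$. By Lemma 9 and $m\le N$, the returned cost is then $o(\log N)<T/2$ with probability at least $0.9$.

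Repeat $O(\log N)$ times independently, and accept if any repetition accepts. The error is at most $N^{-2}$ in both cases. Every instance has size $N^{2+o(1)}$, so the exponent of the running time can be taken independent of $k$ and $\eta$. This proves Theorem 5. ∎
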